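\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\cur}{\mathsf{j}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\il}{\langle}
\newcommand{\ir}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lim}{Lim}
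\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\PRM}{PRM}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Universality of extremes in reversible lattice gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the right-most particles of a lattice gas on $\Z$ that starts with no particles to the right of the origin. Each site holds at most $K$ particles, and jump lengths have exponential tails. The jump rates are arbitrary local, translation invariant, nondegenerate rates that are reversible for a product measure. We assume no gradient condition, monotonicity, duality or correlation inequality.

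We prove that, in the superdiffusive scaling known for symmetric exclusion, the extremal particles converge to a Poisson random measure with intensity $\sigma\sA e^{-x}\,dx$. Here $\sigma^2$ is the variance of the jumps of an isolated particle. The interaction enters only through the constant $\sA\in(0,\infty)$. For a step profile, $\sA$ is the amplitude of the Gaussian tail of the self-similar solution of the nonlinear hydrodynamic equation.

This extends the main theorem of Conroy, Gonz\'alez Casanova and Sethuraman from $K$-symmetric exclusion to the whole class, and answers their universality question for it. In $K$-symmetric exclusion $\sA$ equals the initial density. We show that in general it does not.
\end{abstract}

\section{Introduction}

Start the symmetric exclusion process (SEP) on $\Z$ with the left half-line full and the right half-line empty. Arratia \cite{Arr} showed that the first particle travels a distance of order $\sqrt{t\log t}$. Conroy and Sethuraman \cite{CS1} proved that its fluctuations are Gumbel, and they treated higher dimensions in \cite{CS2}.

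The closest result to ours is due to Conroy, Gonz\'alez Casanova and Sethuraman \cite{CGS}. They considered $K$-SEP, in which a particle jumps from $x$ to $y$ at rate $p(y-x)\eta(x)(K-\eta(y))/K$. Let $X_t^{(0)}\ge X_t^{(1)}\ge\cdots$ be the particle positions, let $\sigma^2$ be the variance of $p$, and put
\begin{equation}\label{scaling}
a_t=\log\frac{t}{\sqrt{2\pi}\log t},\qquad b_t=\Big(\frac t{\log t}\Big)^{1/2},\qquad v_t(x)=\frac{x}{\sigma b_t}-a_t,\qquad \lambda(dx)=e^{-x}dx.
\end{equation}
For an initial step of density $\rho$, they proved convergence to a Poisson random measure:
\begin{equation}\label{known}
\sum_{m\ge0}\delta_{v_t(X_t^{(m)})}\Longrightarrow\PRM(\sigma\rho\lambda).
\end{equation}

The authors of \cite{CGS} ask whether a limit of this form is universal among systems with symmetric interactions and light-tailed jumps. The proofs in \cite{CGS,CS1,CS2} use two special features. The process can be built from stirring random walks, so the mean density solves a linear equation. Moreover, these walks are negatively dependent. Neither tool is available for general rates, even for small perturbations of SEP. In this paper we answer the question affirmatively for nondegenerate lattice gases with bounded occupancy and a reversible product measure.

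\subsection{Discussion of results}

Theorem \ref{main} states that, for every such lattice gas,
\begin{equation}\label{new}
\sum_{m\ge0}\delta_{v_t(X_t^{(m)})}\Longrightarrow\PRM(\sigma\sA\lambda),\qquad \sA=\lim_{s\to\infty}e^{-s/2}\int_\R e^yu(s,y)\,dy\in(0,\infty).
\end{equation}
Here $p$ is the jump law of an isolated particle, and $u$ solves the hydrodynamic equation $\partial_su=\frac12\partial_y(D(u)\partial_yu)$. Thus the centering, the scale, the Poisson structure and the law of the gaps do not depend on the interaction. Its only effect is a deterministic shift by $\log\sA$.

The class contains $K$-SEP. It also contains the generalized exclusion process of Kipnis, Landim and Olla \cite{KLO} and the exclusion processes with speed change of Funaki, Uchiyama and Yau \cite{FUY}, which are the standard non-gradient models. To our knowledge, \eqref{new} is the first limit of this kind for a symmetric lattice gas with a nonlinear hydrodynamic equation.

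Theorem \ref{constant} describes $\sA$. For a step, $u(s,y)=U(y/\sqrt s)$, and $U$ is asymptotic to $\sA$ times the standard Gaussian tail. When $D\equiv1$ we recover \eqref{known}. Remark \ref{examples} gives arbitrarily small perturbations of SEP for which $\sA\ne\rho$. So the exact agreement with independent particles found for $K$-SEP is not universal.

\subsection{Proof techniques}

Measure space in units of $N=\sigma b_t$ and time in units of $b_t^2$. The final time is then $S=\log t$, and the particles that end up extremal travel near the line $y=s$. They leave the bulk, which has width $\sqrt s$, after a time of order one. We use the hydrodynamic limit up to a large fixed time $T$, and we show that the interaction during $[T,S]$ changes the Laplace functional by $O(e^{-cT})$.

The second step is the main difficulty. The density along the line decreases to about $1/N$, so errors must be small relative to the local density. In addition, for a non-gradient system the interaction term is a priori too large by a factor $N$. We recover this factor from a bound on the entropy production in a window that is proportional, up to logarithms, to the mass near that window (Lemma \ref{entropy}). The same computation under a tilted law gives a large deviation bound for this mass. The remaining smallness comes from the fact that the interaction term vanishes unless two particles are close (Lemma \ref{collision}).

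Several ingredients adapt known ideas. Averaging entropies over nested windows is due to Fritz \cite{Fritz}, and moving a particle at the cost of a Dirichlet form goes back to the two-block estimate of \cite{GPV}. Hydrodynamic limits for non-gradient systems originate with Varadhan \cite{Var} and Quastel \cite{Qua}; see \cite{KLO,FUY} for the models above, and \cite{Per} for generalized exclusion in infinite volume. We know of no statement that covers our rates and initial data on the line, so we include a proof. Its core, Lemma \ref{liouville}, is a one-dimensional version of Varadhan's decomposition of closed forms, for which see also Bannai and Sasada \cite{BS}. We derive it from a spectral gap of Caputo \cite{Cap}, Varadhan's cutoff by conditioning, and the sublinearity argument familiar from stochastic homogenization. Uniqueness for the limit equation is proved by the classical $H^{-1}$ method, as in \cite{BC}.

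\section{Preliminaries}

This section introduces the dynamics, the hydrodynamic equation and the point process. The letters $c,C$ denote positive constants that may change from line to line.

\subsection{The lattice gas}

Fix $K\ge1$, let $\sX=\{0,\dots,K\}^\Z$, and write $(\tau_z\eta)(x)=\eta(x+z)$. A jump from $x$ to $y$ is \emph{admissible} if $\eta(x)>0$ and $\eta(y)<K$. It leads to the configuration $\eta^{x,y}$, and we put $\nabla_{x,y}f(\eta)=f(\eta^{x,y})-f(\eta)$. A \emph{bond} is any pair $b=\{x,y\}$ with $x<y$. We set $|b|=y-x$, $p_b=p(y-x)$ and $I_b=[x-R,y+R]$, where $R$ is a fixed integer. The process $\eta_t$ has generator
\[
\sL=\sum_bp_b\sL_b,\qquad \sL_bf=c_{x,y}\nabla_{x,y}f+c_{y,x}\nabla_{y,x}f .
\]

\begin{condition}\label{rates}
The probability $p$ on $\Z$ is symmetric and irreducible, $p(0)=0$, and $\sum_ze^{r_0|z|}p(z)<\infty$ for some $r_0>0$. There are a constant $C_0$ and a strictly positive probability $\pi$ on $\{0,\dots,K\}$ such that the following hold whenever $p(y-x)>0$.
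\begin{enumerate}[(i)]
\item $c_{x+z,y+z}=c_{x,y}\circ\tau_z$, and $c_{x,y}$ depends only on the coordinates in $I_{\{x,y\}}$.
\item $c_{x,y}\in[C_0^{-1},C_0]$ if the jump is admissible, and $c_{x,y}=0$ otherwise. If there is one particle at $x$ and no other in $I_{\{x,y\}}$, then $c_{x,y}=1$.
\item For admissible jumps,
\[
\pi(\eta(x))\pi(\eta(y))\,c_{x,y}(\eta)=\pi(\eta(x)-1)\pi(\eta(y)+1)\,c_{y,x}(\eta^{x,y}).
\]
\end{enumerate}
\end{condition}

The second sentence of (ii) says that $p$ is the jump law of an isolated particle. We put $\sigma^2=\sum_zz^2p(z)$. Enlarging $R$, we assume that $0$ and $1$ are joined inside $[-R,R]$ by bonds with $p_b>0$. Three examples are:
\begin{itemize}
\item $K$-SEP, where $c_{x,y}=\eta(x)(K-\eta(y))/K$ and $\pi$ is binomial;
\item generalized exclusion, where $c_{x,y}=1(\eta(x)>0,\eta(y)<K)$ and $\pi$ is uniform;
\item exclusion with speed change, where $K=1$ and the exchange rate across $b$ is a function of the coordinates in $I_b\setminus b$.
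\end{itemize}

By \cite[Theorem I.3.9]{Lig}, $\sL$ generates a Feller semigroup $P_t$. This semigroup preserves the class of continuous functions whose oscillations in the individual coordinates are summable, and on this class the generator is given by the series above. The measure $\nu=\pi^{\otimes\Z}$ is reversible. So are the product measures $\nu_\rho$ with marginal proportional to $\pi(k)z^k$, indexed by their mean $\rho\in(0,K)$. We let $\nu_0,\nu_K$ be the point masses at the empty and the full configuration, and $\chi(\rho)$ the variance of $\eta(0)$ under $\nu_\rho$.

\subsection{The hydrodynamic equation}

For $0<\rho<K$, the normalized diffusion coefficient is given by the usual variational formula
\begin{equation}\label{Ddef}
D(\rho)=\frac1{\sigma^2\chi(\rho)}\inf_{f\text{ local}}\sum_{z\in\Z}p(z)\,\nu_\rho\Big[c_{0,z}\Big(z+\sum_x\nabla_{0,z}(f\circ\tau_x)\Big)^2\Big].
\end{equation}
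This function is upper semicontinuous, hence Borel. Set $D(0)=D(K)=1$ and $\Phi(\rho)=\int_0^\rho D$. Lemma \ref{liouville} shows that
\begin{equation}\label{Dbounds}
c\le D(\rho)\le C,\qquad |D(\rho)-1|\le C\sqrt\rho .
\end{equation}

Let $\sK$ be the set of measurable functions $\R\to[0,K]$ with the weak-$*$ topology of $L^\infty$. It is compact and metrizable. Brackets $\il\cdot,\cdot\ir$ denote the integral over $\R$, or the sum over $\Z$, of a product. A \emph{weak solution} with datum $u_0$ is a continuous path $s\mapsto u(s)\in\sK$ such that
\begin{equation}\label{pde}
\il\varphi,u(T)\ir=\il\varphi,u_0\ir+\frac12\int_0^T\il\varphi'',\Phi(u(s))\ir\,ds,\qquad T\ge0,\quad\varphi\in C_c^\infty(\R).
\end{equation}
It exists and is unique by Proposition \ref{hydro}.

Given a scale $N$, we write
\[
\xi_s=\eta_{sN^2/\sigma^2},\qquad \rho_s(x)=\E\,\xi_s(x),\qquad u^N_s(y)=\xi_s(\lfloor Ny\rfloor).
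\]
When $t$ is given we take $N=\sigma b_t$ and $S=\log t$. Then $\xi_S=\eta_t$ and $N=\sigma e^{S/2}/\sqrt S$.

\subsection{The point process of particles}

We regard
\[
\sN_t=\sum_x\eta_t(x)\,\delta_{v_t(x)}=\sum_m\delta_{v_t(X^{(m)}_t)}
\]
as a point process on $(-\infty,\infty]$ with the vague topology. Including the point $+\infty$ ensures that convergence of $\sN_t$ controls the maximum. By the Laplace functional criterion \cite[Proposition 3.19]{Res} and uniform approximation, $\sN_t\Rightarrow\PRM(\kappa\lambda)$ as soon as
\begin{equation}\label{laplace}
\Lambda_t(h):=\E\prod_x\big(1-h(v_t(x))\big)^{\eta_t(x)}\longrightarrow e^{-\kappa\lambda(h)}
\end{equation}
for every smooth $h:\R\to[0,1)$ that vanishes near $-\infty$ and is constant near $+\infty$.

\section{Main results}

The initial configuration may be random, and its law may depend on $t$. No independence is required.

\begin{condition}\label{initial}
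Almost surely, $\eta_0(x)=0$ for all $x>0$. As $t\to\infty$, the profile $y\mapsto\eta_0(\lfloor\sigma b_ty\rfloor)$ converges in probability in $\sK$ to a deterministic $u_0$ that is not almost everywhere zero.
\end{condition}

For example, take a product measure on the left half-line whose means have Ces\`aro limit $\rho>0$, and delete the particles outside $(-L,0]$, where $L/b_t\to\psi\in(0,\infty]$. By Chebyshev's inequality, Condition \ref{initial} holds with
\begin{equation}\label{truncated}
u_0=\rho\,1_{(-\psi/\sigma,0]}.
\end{equation}
The infinite step is the case $L=\infty$.

\subsection{Point process limit}

\begin{theorem}\label{main}
Assume Conditions \ref{rates} and \ref{initial}, and let $u$ be the weak solution with datum $u_0$. Then
\[
\sN_t\underset{t\to\infty}{\Longrightarrow}\PRM(\sigma\sA\lambda),\qquad\text{where}\quad\sA=\lim_{s\to\infty}e^{-s/2}\int_\R e^yu(s,y)\,dy .
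\]
\end{theorem}

The second theorem shows that the limit is nondegenerate and describes the constant.

\begin{theorem}\label{constant}
Under the same assumptions, the following hold.
\begin{enumerate}[(a)]
\item The limit $\sA$ exists, $0<\sA<\infty$, and
\begin{equation}\label{Aformula}
\sA=\int_{-\infty}^0e^yu_0(y)\,dy+\frac12\int_0^\infty\!\!\int_\R e^{y-s/2}\big(\Phi(u)-u\big)(s,y)\,dy\,ds .
\end{equation}
\item If $u_0=\rho1_{(-\infty,0]}$, then $u(s,y)=U(y/\sqrt s)$, where $(D(U)U')'+yU'=0$, $U(-\infty)=\rho$ and $U(\infty)=0$. Moreover,
\[
U(y)\sim\sA\int_y^\infty\frac{e^{-z^2/2}}{\sqrt{2\pi}}\,dz,\qquad y\to\infty.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{examples}
Suppose each current $c_{0,z}-c_{z,0}$ has the form $g-g\circ\tau_1$ with $g$ local. Then the term linear in $f$ in \eqref{Ddef} telescopes to zero, so the infimum is attained at $f=0$. This applies to the first two items below.
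\begin{enumerate}[(i)]
\item For $K$-SEP, $c_{0,z}-c_{z,0}=\eta(0)-\eta(z)$ and $D\equiv1$. For the profile \eqref{truncated} we get $\sA=\rho(1-e^{-\psi/\sigma})$. This recovers Theorems 3.4 and 3.5(a) of \cite{CGS}.
\item Let $K=1$ and $p(\pm1)=\frac12$. Multiply the SEP rate across $\{x,x+1\}$ by $1+a\eta(x-1)+a\eta(x+2)$, where $a>-\frac12$. Here one can take $g=\eta(0)+a[\eta(-1)\eta(0)+\eta(0)\eta(1)-\eta(-1)\eta(1)]$, and $\Phi(\rho)=\rho+a\rho^2$. For a step of density $\rho$, \eqref{Aformula} shows that $\sA>\rho$ if $a>0$ and $\sA<\rho$ if $a<0$.
\item We do not treat unbounded occupancies, non-product reversible measures, or the short blocks $L=o(b_t)$ of \cite[Theorem 3.5(b)]{CGS}, which have a different scaling.
\end{enumerate}
\end{remark}

\subsection{Limit theorems for order statistics}

Let $T_0<T_1<\cdots$ be the points of a rate one Poisson process on $(0,\infty)$.

\begin{corollary}
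Assume Conditions \ref{rates} and \ref{initial}. For each $k$,
\[
\big(v_t(X_t^{(m)})\big)_{0\le m\le k}\Longrightarrow\big(\log(\sigma\sA)-\log T_m\big)_{0\le m\le k}.
\]
In particular, $\P(v_t(X_t^{(0)})\le x)\to\exp(-\sigma\sA e^{-x})$. The gaps $(X_t^{(m-1)}-X_t^{(m)})/(\sigma b_t)$, $1\le m\le k$, converge to independent exponential variables with rates $1,\dots,k$.
\end{corollary}

\begin{proof}
We argue as in \cite[Section 3.2]{CGS}. The events $\{v_t(X^{(m)}_t)\le x\}$ and $\{\sN_t(x,\infty]\le m\}$ coincide, and the counts of finitely many half-lines converge jointly by Theorem \ref{main}. The points $\log(\sigma\sA/T_m)$ form a $\PRM(\sigma\sA\lambda)$. Finally, the ratios $T_{m-1}/T_m$ are independent with laws $\mathrm{Beta}(m,1)$.
\end{proof}

\section{Proofs of main results}

We first state three propositions and deduce the theorems from them. The propositions are proved in Section \ref{props}.

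\subsection{Proof outline}

The first proposition describes the process up to a fixed macroscopic time.

\begin{prop}[Hydrodynamic limit]\label{hydro}
For each $u_0\in\sK$, equation \eqref{pde} has a unique weak solution $u$. If $u^N_0\to u_0$ in probability as $N\to\infty$, then $u^N_s\to u(s)$ in probability for every $s\ge0$.
\end{prop}

The second bounds the mean density up to times of order $\log N$, with the Gaussian exponent of a free particle.

\begin{prop}[Gaussian bound]\label{gauss}
There is $C$ such that the following holds for all large $N$ and all initial laws with no particles to the right of $0$. For $0\le s\le3\log N$, $y\le10\log N$ and $a\in[\frac12,2]$,
\begin{equation}\label{G}
\sum_{|x/N-y|\le1}\rho_s(x)\le CNe^{a^2s/2-ay},\qquad\qquad\sum_{x\ge10N\log N}\rho_s(x)\le N^{-5}.
\end{equation}
\end{prop}

Fix $\delta=1/100$. Taking $a=1\pm\delta$ according to the sign of $y-s$ gives
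\begin{equation}\label{tube}
N^{-1}e^{y-s/2}\sum_{|x/N-y|\le1}\rho_s(x)\le Ce^{\delta^2s/2-\delta|y-s|}.
\end{equation}

Call a smooth function $h$ on $\R$ \emph{regular} if
\[
h>0,\qquad\sup h<1,\qquad h(z)\le Ce^{2z},\qquad|h'|+|h''|+|h'''|\le Ch .
\]
For such $h$ and a standard Brownian motion $B$, put $H(s,y)=E\,h(y+B_{S-s}-a_t)$. Fix a smooth $\zeta_0:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $(-2,2)$. For $1\le s\le S$, define
\[
\zeta(s,y)=\zeta_0\Big(\frac{y-s}{\delta s}\Big),\qquad\hat H=\zeta^2H,\qquad F_s(\eta)=\prod_x\big(1-\hat H(s,x/N)\big)^{\eta(x)}.
\]
The third proposition says that after a large macroscopic time the particles may be treated as independent.

\begin{prop}[Removal of the interaction]\label{compare}
For each regular $h$ there are $c,C>0$ such that, for all large $t$ and all integers $1\le T\le S$,
\[
\big|\Lambda_t(h)-\E F_T(\xi_T)\big|\le Ce^{-cT}.
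\]
\end{prop}

\subsection{Proof of Theorem \ref{main}}

We use Theorem \ref{constant}(a), whose proof below does not depend on Theorem \ref{main}.

\emph{Step 1.} Let $h$ be regular and fix $T$. Put $d=z-y+T-\log(\sqrt{2\pi}S)$, so that $z+a_t-y=S-T+d$. Inserting the Gaussian density gives
\[
NH(T,y)=\sigma\sqrt{\frac S{S-T}}\;e^{y-T/2}\int h(z)e^{-z}e^{-d^2/(2(S-T))}\,dz\underset{t\to\infty}{\longrightarrow}\sigma\lambda(h)e^{y-T/2},
\]
locally uniformly in $y$. Since $\zeta(T,\cdot)$ has compact support, Proposition \ref{hydro} yields
\[
\lim_{t\to\infty}\E F_T(\xi_T)=\exp\Big(-\sigma\lambda(h)\int\zeta(T,y)^2e^{y-T/2}u(T,y)\,dy\Big).
\]
Letting $N\to\infty$ in \eqref{tube} shows that deleting $\zeta^2$ changes the integral by at most $Ce^{-\delta^2T/2}$. So the integral tends to $\sA$ as $T\to\infty$. By Proposition \ref{compare}, $\Lambda_t(h)\to e^{-\sigma\sA\lambda(h)}$.

\emph{Step 2.} Let $h$ be as in \eqref{laplace}, and put $h_1(z)=(1+e^{-2z})^{-1}$ and $C_1=(1-\sup h)^{-1}$. For small $\eps>0$, both $h+\eps h_1$ and $C_1\eps h_1$ are regular. Moreover, $1-h-\eps h_1\ge(1-h)(1-C_1\eps h_1)$. Hence
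\[
0\le\Lambda_t(h)-\Lambda_t(h+\eps h_1)\le1-\Lambda_t(C_1\eps h_1).
\]
Apply Step 1 and let $\eps\to0$. This proves \eqref{laplace} with $\kappa=\sigma\sA$. \qed

\subsection{Proof of Theorem \ref{constant}}

\emph{Step 1: step data.} Let $u_0=\rho1_{(-\infty,0]}$. Uniqueness and scaling give $u(s,y)=U(y/\sqrt s)$, and then $\Phi(U)''=-yU'=U-(yU)'$ in distributions. Thus $Q=-\Phi(U)'$ is locally bounded. By \eqref{Dbounds}, $U$ is locally Lipschitz, and hence so is $Q$. Almost everywhere, $Q=-D(U)U'$ and $Q'=-yQ/D(U)$. Therefore
\[
Q(y)=Q(0)\exp\Big(-\int_0^y\frac{z\,dz}{D(U(z))}\Big).
\]
It follows that $U$ is monotone. The initial condition forces $U(-\infty)=\rho$ and $U(\infty)=0$, so $Q(0)>0$. The formula also gives $U(y)\le Ce^{-cy^2}$ for $y\ge0$. By \eqref{Dbounds}, $\int_0^\infty z|1/D(U(z))-1|\,dz<\infty$. Hence $U(y)\sim\sA'P(B_1>y)$ for some $\sA'\in(0,\infty)$.

We have $e^{-s/2}\int e^yP(B_s>y)\,dy=1$. For fixed $M$, the region $y\le M\sqrt s$ contributes $o(1)$ as $s\to\infty$, both to this integral and to the one defining $\sA$. So $\sA=\sA'$, which proves (b).

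\emph{Step 2: general data.} We have $u_0\le K1_{(-\infty,0]}$. The comparison principle (Remark \ref{comparison}) and Step 1 give $u(s,y)\le Ce^{-cy^2/s}$ for $y\ge0$. We may therefore take $\varphi=e^y$ in \eqref{pde}. The function $W(s)=\int e^yu(s,y)\,dy$ satisfies $W'=\frac12\int e^y\Phi(u)\ge c_1W$ for some $c_1>0$. Thus $W(s)\ge W(0)e^{c_1s}$, and $W(0)>0$. Splitting the integral at $y=c_1s/2$ and using \eqref{Dbounds}, we obtain
\[
|2W'-W|\le\int e^y|\Phi(u)-u|\le C\int e^yu^{3/2}\le Ce^{c_1s/2}+Ce^{-cs}W\le Ce^{-cs}W .
\]
So $\log(e^{-s/2}W)$ has an integrable derivative, and $e^{-s/2}W$ has a limit in $(0,\infty)$. Integrating the derivative of $e^{-s/2}W$ gives \eqref{Aformula}. \qed

\section{Entropy and collision inequalities}

The constants in this section depend only on the data in Condition \ref{rates}.

\subsection{Dirichlet forms}

A \emph{fiber} of the bond $b=\{x,y\}$ is a class of configurations that agree off $b$ and have the same value of $\eta(x)+\eta(y)$. Let $\Pi_b$ be the $\nu$-conditional expectation given the fiber, and let $\Sigma_b$ exchange $\eta(x)$ and $\eta(y)$. With $\|\cdot\|$ the norm of $L^2(\nu)$ and $J$ a finite interval, set
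\[
\sD_b(\phi)=\|\phi-\Pi_b\phi\|^2,\qquad\sD^J=\sum_{\{x,x+1\}\subset J}\sD_{\{x,x+1\}},\qquad\sE_b(\phi,\phi')=-\nu(\phi\,\sL_b\phi').
\]
A fiber has at most $K+1$ points, and their weights are comparable. If $p_b>0$, then $\sL_b$ generates an irreducible reversible chain on each fiber, so
\begin{equation}\label{equiv}
\Pi_b\sL_b=\sL_b\Pi_b=0,\qquad c\,\sD_b(\phi)\le\sE_b(\phi,\phi)\le C\,\sD_b(\phi).
\end{equation}
If $\varsigma$ permutes finitely many coordinates and carries those in $b$ to $b'$, then
\begin{equation}\label{swap}
\sD_{b'}(\phi)^{1/2}\le\sD_b(\phi)^{1/2}+\|\phi\circ\varsigma-\phi\|,\qquad\|\phi\circ\Sigma_b-\phi\|\le2\sD_b(\phi)^{1/2}.
\end{equation}
The second inequality holds because $\Sigma_b$ preserves fibers. Let $b_1,\dots,b_k$ be a self-avoiding path joining the endpoints of $b$. Successive exchanges along $b_2,\dots,b_k$ carry $b_1$ to $b$. This gives the first inequality below, and the second follows by Cauchy--Schwarz:
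\begin{equation}\label{path}
\sD_b^{1/2}\le2\sum_i\sD_{b_i}^{1/2},\qquad\qquad\sum_{b\subset J,\ |b|=z}\sD_b\le4z^2\sD^J .
\end{equation}
If $\Pi_b\psi=0$, then $\nu(\psi\phi^2)=\nu(\psi(\phi-\Pi_b\phi)(\phi+\Pi_b\phi))$. Since $\psi^2\le C\,\Pi_b(\psi^2)$,
\begin{equation}\label{basic}
|\nu(\psi\phi^2)|\le C\,\sD_b(\phi)^{1/2}\,\nu\big(\phi^2\,\Pi_b(\psi^2)\big)^{1/2}.
\end{equation}
These facts hold with the same $\Pi_b$ and the same constants for every $\nu_\rho$ with $0<\rho<K$.

Given a law on $\sX$, we write $f_J$ for the density with respect to $\nu$ of its marginal on $J$. By convexity, $\sD_b(\sqrt{f_J})$ is nondecreasing in $J\supset b$.

\subsection{Local entropy production}

\begin{lemma}\label{entropy}
There are $c_0,\gamma,C>0$ with the following property. Let $J$ be a finite interval, let $1\le q\le c_0\ell$, and put
\[
w(x)=e^{-\dist(x,J)/\ell},\qquad m(t)=\sum_xw(x)\big(\E\,\eta_t(x)+e^{-q}\big).
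\]
\begin{enumerate}[(a)]
\item For every initial law and all $t_0\le t_1$, with $f_J$ computed from the law of $\eta_t$,
\[
\int_{t_0}^{t_1}\sD^J(\sqrt{f_J})\,dt\le Cq\big(m(t_0)+m(t_1)\big)+\frac{Cq^2}{\ell^2}\int_{t_0}^{t_1}m(t)\,dt .
\]
\item If $\eta_0$ is deterministic and $q\bar t\le\ell^2$, then $\log\E\exp\big(\gamma\il w,\eta_{\bar t}\ir\big)\le m(0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $c_0=\min\{1,r_0/8\}$.

\emph{Step 1: a tilted law.} Fix a horizon $\bar t$ and a number $\gamma\ge0$. Let $\mu_t$ be the law of $\eta_t$, and define
\[
\theta=\frac{e^{\gamma\il w,\eta\ir}}{\mu_{\bar t}(e^{\gamma\il w,\eta\ir})},\qquad\theta_t=P_{\bar t-t}\theta,\qquad\tilde\mu_t=\theta_t\mu_t,\qquad\sH=\mu_{\bar t}(\theta\log\theta).
\]
In this proof, $m$ and all marginal densities refer to the probability $\tilde\mu_t$. The constants will not depend on $\gamma$. We may assume that $\mu_0\ge\eps\nu$ for some $\eps>0$: mix the initial law with $\nu$, and let $\eps\to0$ in the final inequalities. Then $\tilde\mu_t$ dominates a fixed multiple of $\nu$. So $\log f_{J'}$ is bounded by a multiple of $|J'|$ for every interval $J'$, which justifies the termwise differentiations below.

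Put $r_{x,y}=\theta_t(\eta^{x,y})/\theta_t(\eta)$. For $g$ with summable oscillations, the forward and backward equations give
\begin{align*}
\frac d{dt}\tilde\mu_t(g)&=\sum_{x,y}p(y-x)\,\tilde\mu_t\big(c_{x,y}r_{x,y}\nabla_{x,y}g\big),\\
\iota(t):=\frac d{dt}\mu_t(\theta_t\log\theta_t)&=\sum_{x,y}p(y-x)\,\tilde\mu_t\big(c_{x,y}(r_{x,y}\log r_{x,y}-r_{x,y}+1)\big).
\end{align*}
Here $\iota\ge0$, and $\int_0^{\bar t}\iota\le\sH$ by Jensen's inequality. From $ra\le e^a-1+(r\log r-r+1)$ we obtain
\begin{equation}\label{E1}
\frac d{dt}\tilde\mu_t(g)\le\sum_bp_b\,\tilde\mu_t(e^{-g}\sL_be^g)+\iota(t).
\end{equation}

\emph{Step 2: a bound for one bond.} Let $b=\{x,y\}$ with $p_b>0$, and suppose $g$ depends only on an interval $J'\supset I_b$. We claim that for $0<\kappa\le1$,
\begin{equation}\label{E2}
\tilde\mu_t(e^{-g}\sL_be^g)\le\kappa\,\sD_b(\sqrt{f_{J'}})+\frac C\kappa\,\Gamma_b(g),
\end{equation}
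where
\[
\Gamma_b(g)=\tilde\mu_t\big(c_{x,y}(e^{\nabla_{x,y}g}-1)_+^2+c_{y,x}(e^{\nabla_{y,x}g}-1)_+^2\big).
\]
Pair each transition $\eta\to\eta'$ with its reverse, and order the pair so that $Y=e^{g(\eta')-g(\eta)}\ge1$. Let $A_0=f_{J'}(\eta)^{1/2}$ and $A_1=f_{J'}(\eta')^{1/2}$. By detailed balance, the pair contributes the $\nu$-weight of $\eta$, times the rate of $\eta\to\eta'$, times
\begin{align*}
A_0^2(Y-1)+A_1^2(Y^{-1}-1)&=(1-Y^{-1})(A_0^2-A_1^2)+A_0^2(Y-1)^2/Y\\
&\le2A_0|A_0-A_1|(Y-1)+A_0^2(Y-1)^2 .
\end{align*}
Young's inequality and \eqref{equiv} give \eqref{E2}.

\emph{Step 3: entropy.} For integers $r\ge0$, let $J_r$ be the set of sites within distance $r+2R$ of $J$. Put $f_r=f_{J_r}$ and $\beta_r=(1-e^{-1/\ell})e^{-r/\ell}$. Define
\[
\sS(t)=\sum_r\beta_r\big[\tilde\mu_t(\log f_r)+|J_r|\log\pi(0)\big].
\]
The bracket is minus the Shannon entropy of the marginal on $J_r$, up to an error of at most $C\sum_{x\in J_r}\tilde\mu_t(\eta(x))$. Shannon entropy is nonnegative and subadditive. By Gibbs' inequality, the entropy of $\eta(x)$ is at most $q\tilde\mu_t(\eta(x))+Ke^{-q}$. Therefore
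\begin{equation}\label{Sbound}
|\sS(t)|\le Cq\,m(t).
\end{equation}

Fix $t$ and let $g=\sum_r\beta_r\log f_r$. Then $\sS'(t)$ equals the derivative of $\tilde\mu_t(g)$ with $g$ held fixed. We will apply \eqref{E1} to $g/8$.

For a bond $b$ with $p_b>0$, let $r_b$ be the least $r$ such that $I_b\subset J_r$. Put
\[
w_b=\sum_{r\ge r_b}\beta_r=e^{-r_b/\ell},\qquad d_b=\sD_b(\sqrt{f_{r_b}}).
\]
For $x\in b$ we have $cw_b\le w(x)\le Cw_be^{|b|/\ell}$. Let $g_1$ be the part of $g$ with $r\ge r_b$, and let $g_2$ be the part with $r<r_b$ and $J_r\cap b\ne\emptyset$. The rest of $g$ is unchanged by a jump across $b$. For such a jump, write $\nabla$ for the increment and $Z_r=e^{\nabla\log f_r}$. Convexity gives
\begin{equation}\label{split}
e^{\nabla g/8}-1\le\tfrac14(e^{\nabla g_1/2}-1)+\tfrac12(e^{\nabla g_2/4}-1)\le\tfrac14\sum_{r\ge r_b}\beta_r(Z_r^{1/2}-1)+\tfrac12(e^{\nabla g_2/4}-1).
\end{equation}
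Multiply by the rate, add the two directions and integrate. The sum over $r$ becomes $-\frac14\sum_{r\ge r_b}\beta_r\sE_b(\sqrt{f_r},\sqrt{f_r})$, which is at most $-cw_bd_b$.

Let $\beta$ be the sum of the $\beta_r$ that occur in $g_2$; we may assume $\beta>0$. The corresponding indices satisfy $r_b-|b|-R\le r<r_b$. Hence
\[
\beta\le\min\{1,(|b|+R)/\ell\},\qquad\beta\le Cw_b|b|e^{|b|/\ell}/\ell .
\]
By Jensen's inequality, $(e^{\nabla g_2/4}-1)_+^2$ is at most the average, with weights $\beta_r/\beta$, of
\[
(Z_r^{\beta/4}-1)_+^2\le\beta^2Z_r^{\beta/2}(\log_+Z_r)^2\le C\beta^2\big(q^2e^{2\beta q}+e^{-q}Z_r\big).
\]
The last inequality follows by separating the cases $Z_r\le e^{4q}$ and $Z_r>e^{4q}$. A given jump acts injectively on the configurations in $J_r$ and changes their $\nu$-weight by a bounded factor. So $\tilde\mu_t(c_{x,y}Z_r)\le C$. Also $c_{x,y}\le C\eta(x)$. It follows that
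\[
\Gamma_b(g_2/4)\le C\beta^2q^2e^{2\beta q}\sum_{x\in b}\big(\tilde\mu_t(\eta(x))+e^{-q}\big).
\]
Apply \eqref{E2} to $g_2/4$, with $J'=J_{r_b}$ and $\kappa$ a small multiple of $w_b$. Then \eqref{split} gives
\[
\tilde\mu_t(e^{-g/8}\sL_be^{g/8})\le-cw_bd_b+\frac{Cq^2}{\ell^2}|b|^2e^{4|b|q/\ell}\sum_{x\in b}w(x)\big(\tilde\mu_t(\eta(x))+e^{-q}\big).
\]
Put $\mathsf d(t)=\sum_bp_bw_bd_b$. Since $4q/\ell\le r_0/2$, summing over $b$ yields $\sS'\le-c\,\mathsf d+Cq^2\ell^{-2}m+8\iota$. With \eqref{Sbound}, we get for $t_0\le t_1\le\bar t$
\begin{equation}\label{E3}
\int_{t_0}^{t_1}\mathsf d\le Cq\big(m(t_0)+m(t_1)\big)+\frac{Cq^2}{\ell^2}\int_{t_0}^{t_1}m+C\sH .
\end{equation}
Neighboring sites of $J$ are joined by translates of a fixed path of bonds with $p_b>0$ and $r_b=0$. So $\sD^J(\sqrt{f_J})\le\sD^J(\sqrt{f_0})\le C\mathsf d$ by \eqref{path}. Taking $\gamma=0$ proves (a).

\emph{Step 4: mass.} Apply \eqref{E1} to $g=\il w,\eta\ir$. For the bond $b$, only the two terms of $g$ in $b$ matter, and $|\nabla g|\le\min\{1,Cw_b|b|e^{|b|/\ell}/\ell\}$. Use \eqref{E2} with $J'=J_{r_b}$ and $\kappa=\kappa_0w_b/q$. This gives
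\[
m'\le\frac{\kappa_0}q\,\mathsf d+\frac{Cq}{\kappa_0\ell^2}\,m+\iota .
\]
Integrate over $[0,t_1]$ and insert \eqref{E3}. Fix $\kappa_0$ so small that the term $m(t_1)$ on the right can be absorbed. Then $m(t_1)\le C(m(0)+\sH)+Cq\ell^{-2}\int_0^{t_1}m$. If $q\bar t\le\ell^2$, Gronwall's inequality gives $m(\bar t)\le C_1(m(0)+\sH)$.

Now choose $\gamma=1/C_1$. If $\eta_0$ is deterministic, then $\tilde\mu_0=\mu_0$, and
\[
\log\E\,e^{\gamma\il w,\eta_{\bar t}\ir}=\gamma\,\tilde\mu_{\bar t}(\il w,\eta\ir)-\sH\le\gamma\,m(\bar t)-\sH\le m(0).\qedhere
\]
\end{proof}

We restate part (a) in macroscopic time, with $\ell=N/3$. From now on $f_J$ refers to the law of $\xi_s$. For large $N$, $1\le q\le\sqrt N$ and $s_0\le s_1\le s_0+1$,
\begin{equation}\label{M1}
\begin{gathered}
\int_{s_0}^{s_1}\sD^J(\sqrt{f_J})\,ds\le\frac{Cq^2}{N^2}\Big(m_J(s_0)+m_J(s_1)+\int_{s_0}^{s_1}m_J\Big),\\
\text{where}\quad m_J(s)=\sum_xe^{-3\dist(x,J)/N}\big(\rho_s(x)+e^{-q}\big).
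\end{gathered}
\end{equation}
The choice $q=1$ gives, for every initial law,
\begin{equation}\label{M2}
\int_{s_0}^{s_1}\sD^J(\sqrt{f_J})\,ds\le C\,\frac{N+|J|}{N^2}.
\end{equation}

\subsection{Collisions}

For $b=\{x,y\}$ with $x<y$, let $G_b$ be the event that $I_b$ contains at least two particles, and put
\[
V_b=c_{x,y}-c_{y,x}-\eta(x)+\eta(y).
\]
This is the difference between the true current and that of independent particles. Outside $G_b$ we have $c_{x,y}=\eta(x)$ and $c_{y,x}=\eta(y)$. The event $G_b$ is a union of fibers, and $c_{x,y}-c_{y,x}=\sL_b\eta(y)$. Hence
\begin{equation}\label{V}
\Pi_bV_b=0,\qquad\Pi_b(V_b^2)\le C1_{G_b}.
\end{equation}
Write $\eta^n(x)=n^{-1}\sum_{n<z\le2n}\eta(x+z)$.

\begin{lemma}\label{collision}
Let $\phi$ depend only on the coordinates in $J$. Let $\alpha:\Z\to[0,\infty)$ vanish within distance $2n$ of the complement of $J$, and put $\alpha_b=\min_{I_b}\alpha$. With the sums over $b$ restricted to $|b|+2R\le n$,
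\begin{align}
\sQ:=\sum_bp_b|b|^2\alpha_b^2\,\nu(\phi^21_{G_b})&\le C\sum_x\alpha(x)^2\,\nu\big(\phi^2\eta(x)\eta^n(x)\big)+Cn^2\|\alpha\|_\infty^2\sD^J(\phi),\label{Q1}\\
\sum_bp_b|b|\alpha_b\,|\nu(\phi^2V_b)|&\le C\sqrt{\sD^J(\phi)\,\sQ}.\label{Q2}
\end{align}
\end{lemma}

\begin{proof}
Inequality \eqref{Q2} follows from \eqref{basic}, \eqref{V}, Cauchy--Schwarz and \eqref{path}.

For $x,x'\in I_b$, possibly equal, let $G_{x,x'}$ be the event that there is a particle at $x$ and another one at $x'$. These events cover $G_b$. Let $n<z\le2n$, so that $x+z\notin I_b$. If $\eta\in G_{x,x'}$, then either $x+z$ is occupied, or the jump from $x'$ to $x+z$ is admissible and leaves both $x$ and $x+z$ occupied. Therefore
\[
\nu(\phi^21_{G_{x,x'}})\le C\nu\big(\phi^2\eta(x)\eta(x+z)\big)+C\sD_{\{x',x+z\}}(\phi).
\]
Multiply by $\alpha_b^2\le\alpha(x)^2$ and sum over the translates of $(b,x,x')$. The bonds $\{x',x+z\}$ that occur are distinct, lie in $J$, and have a common length of at most $3n$. By \eqref{path}, their forms add up to at most $36n^2\sD^J(\phi)$. Now average over $z$. Then sum over the $O(|b|^2)$ positions of $x,x'$ in $I_b$, and over $|b|$ with weight $p_b|b|^2$. This gives \eqref{Q1}.
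\end{proof}

\section{Proofs of Propositions \ref{gauss}, \ref{compare} and \ref{hydro}}\label{props}

In the first two proofs, a bond is called \emph{short} if $|b|\le\sqrt N$, and \emph{long} otherwise.

\subsection{Proof of Proposition \ref{gauss}}

We may assume that $\eta_0$ is deterministic. Fix $0\le y\le30\log N$, and put
\[
g(x)=N^{-1}e^y\sech(x/N-y),\qquad M(s)=\il g,\rho_s\ir .
\]
Since $g(x)\le2e^{x/N}/N$, we have $M(0)\le C$. The main task is to prove that
\begin{equation}\label{Mgoal}
M(s)\le Ce^{s/2},\qquad0\le s\le30\log N .
\end{equation}

\emph{Step 1: a differential inequality.} We have
\[
\sL\il g,\eta\ir=\sum_x\eta(x)\sum_zp(z)\big(g(x+z)-g(x)\big)+\sum_{b=\{x<x'\}}p_b\big(g(x')-g(x)\big)V_b .
\]
The function $\sech$ satisfies $\sech''\le\sech$ and $|\sech'|+|\sech'''|\le C\sech$. Taylor's formula therefore gives
\begin{equation}\label{Mode}
M'(s)\le\Big(\frac12+\frac CN\Big)M(s)+C\sum_{j\in\Z}g_jr_j(s)+1 .
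\end{equation}
Here $g_j=e^{y-|j-y|}\le e^j$, and $r_j(s)=\sum p_b|b|\,|\E V_b(\xi_s)|$, the sum being over short bonds with left endpoint in $[jN,(j+1)N)$. The final $1$ accounts for the long bonds, which contribute at most $CN^{32}e^{-r_0\sqrt N}$.

Let $k\ge0$ be an integer and $k'=\min\{k+1,30\log N\}$. In Step 2 all time integrals are over $[k,k']$. We apply Lemma \ref{collision} with $J=[(j-4)N,(j+5)N]$, $\phi=\sqrt{f_J}$, $\alpha$ the indicator of $[(j-1)N,(j+2)N]$, and $2\sqrt N\le n\le N$. Trivially $\sQ\le CN$. So \eqref{Q2} and \eqref{M2} give, for all $j$,
\begin{equation}\label{crude}
\int_k^{k'}r_j\le C .
\end{equation}

\emph{Step 2: blocks ahead of the bulk.} Let $j_0\ge2$ be a large constant, on which $c$ and $C$ will not depend in this step. Suppose
\begin{equation}\label{good}
j_0+k/4\le j\le60\log N,
\end{equation}
and take $n=\lceil Nj^{-4}\rceil$. Let $s\in[k,k']$, so that $s\le4j$, and let $x\ge(j-1)N$. Lemma \ref{entropy}(b) applies to the interval $(x+n,x+2n]$ with $q=j^{1/3}$ and $\ell=2Nj^{2/3}/\sigma$. For these parameters,
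\[
m(0)\le C\ell e^{-(j-1)N/\ell}+C\ell e^{-q}\le CNe^{-cj^{1/3}}.
\]
By Markov's inequality, if $j_0$ and then $N$ are large,
\[
\P\big(\xi_s^n(x)>j^{-8}\big)\le\exp\big(-\gamma Nj^{-12}+CNe^{-cj^{1/3}}\big)\le\exp\big(-\tfrac12\gamma Nj^{-12}\big)\le j^{-8}e^{-2j}.
\]
Hence $\E[\xi_s(x)\xi^n_s(x)]\le Cj^{-8}(\rho_s(x)+e^{-2j})$.

Now use \eqref{M1} with $q=2j$, and write $\bar m_j=m_J(k)+m_J(k')+\int m_J$. Together with \eqref{Q1} and \eqref{Q2}, it gives
\[
\int\sD^J(\phi)\le\frac{Cj^2\bar m_j}{N^2},\qquad\int\sQ\le Cj^{-6}\bar m_j,\qquad\int r_j\le\frac{C\bar m_j}{j^2N}.
\]
We have $N^{-1}\sum_jg_je^{-3|x/N-j|}\le Cg(x)$ and $\sum_{j\ge1}g_je^{-2j}\le C$. So the sum of $g_j\int r_j$ over the range \eqref{good} is at most
\[
C(j_0+k/4)^{-2}\Big(1+\sup_{[k,k']}M\Big).
\]
By \eqref{crude}, the indices below this range contribute at most $Ce^{j_0+k/4}$. Those above it contribute at most $C\sum_{j>60\log N}e^{2y-j}\le C$.

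\emph{Step 3: conclusion.} Let $M^*$ be the supremum of $e^{-(1/2+C/N)s}M(s)$ over $s\le30\log N$, with $C$ as in \eqref{Mode}. It is finite because $g$ is summable. Integrating \eqref{Mode} and using Step 2, we find
\[
M^*\le C+CM^*\sum_{k\ge0}(j_0+k/4)^{-2}+Ce^{j_0}\sum_{k\ge0}e^{-k/4}\le\frac C{j_0}M^*+Ce^{j_0},
\]
with $C$ independent of $j_0$. Fixing $j_0$ large proves \eqref{Mgoal}.

Applying \eqref{Mgoal} with $(N/a,a^2s,ay)$ in place of $(N,s,y)$ gives the first bound in \eqref{G} for $y\ge0$. For $y<0$ that bound is trivial.

Translating $\eta_0$ to the left preserves the hypothesis. So the first bound, with $a=1$ and $y$ close to $10\log N$, shows that every interval of length $N$ to the right of $10N\log N$ has mean mass at most $CN^{-15/2}$. The sites up to $N^3$ therefore contribute at most $CN^{-11/2}$ to the second sum in \eqref{G}. For $x_0>N^3$, take $\tilde g(x)=e^{-r_0|x-x_0|}$. Then $\sL\il\tilde g,\eta\ir\le C\il\tilde g,\eta\ir$, so $\rho_s(x_0)\le C\exp(CsN^2-r_0x_0)$. Summing over $x_0$ completes the proof. \qed

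\subsection{Proof of Proposition \ref{compare}}

For large $t$ we have $S\le3\log N$ and $N^{-1}\le e^{-2S/5}$. Because $h$ is regular, $H$ is bounded away from $1$ and $|\partial_y^iH|\le CH$ for $i\le3$. In particular,
\begin{equation}\label{Hreg}
H(s,y+z)\le e^{C|z|}H(s,y),\qquad|\partial_y^3\hat H|\le CH,\qquad|\partial_y\hat H|\le C\zeta H .
\end{equation}
We also have
\begin{equation}\label{Hbound}
H(s,y)\le C\sqrt s\,N^{-1}e^{y-s/2},\qquad1\le s\le S .
\end{equation}
For $s\le S/2$ this follows from the exact formula for $NH$ in the proof of Theorem \ref{main}. For $s\ge S/2$, the bound $h(z)\le Ce^z$ gives $H\le Ce^{y-a_t+(S-s)/2}\le C\sqrt S\,N^{-1}e^{y-s/2}$.

Combine \eqref{Hbound} with \eqref{tube} for $x\le10N\log N$, and use $H\le1$ and \eqref{G} for larger $x$. This gives
\begin{equation}\label{outside}
\sum_xH(s,x/N)\rho_s(x)\Big(\frac1N+1\big(|x/N-s|\ge\delta s\big)\Big)\le Ce^{-cs}.
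\end{equation}
Since $H(S,x/N)=h(v_t(x))$, it follows that $|\Lambda_t(h)-\E F_S(\xi_S)|\le Ce^{-cS}$. It remains to estimate the derivative of $\E F_s(\xi_s)$.

\emph{Step 1: the free part.} Write $h_x=\hat H(s,x/N)$. A jump from $x$ to $y$ multiplies $F_s$ by $1+(h_x-h_y)/(1-h_x)$. So $(\partial_s+\sigma^{-2}N^2\sL)F_s=F_s\,(E_1+E_2)$, where
\begin{align*}
E_1&=-\sum_x\frac{\eta(x)}{1-h_x}\Big[\partial_sh_x+\frac{N^2}{\sigma^2}\sum_zp(z)(h_{x+z}-h_x)\Big],\\
E_2&=\frac{N^2}{\sigma^2}\sum_{x,y}p(y-x)\big(c_{x,y}-\eta(x)\big)\frac{h_x-h_y}{1-h_x}.
\end{align*}
By \eqref{Hreg}, the square bracket equals $(\partial_s+\frac12\partial_y^2)\hat H+O(H/N)$. The first term is $O(H)$, and it vanishes when $|x/N-s|<\delta s$. So $\E|E_1|\le Ce^{-cs}$ by \eqref{outside}.

\emph{Step 2: reduction of the interaction to collisions.} Let $k\ge1$ be an integer and $s\in[k,\min\{k+1,S\}]$. Time integrals below are over this interval. Put $\eps=e^{-k/10}$ and $n=\lceil\eps N\rceil$, so that $N^{0.7}\le n\le N$. Define
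\begin{gather*}
J=\{x:|x/N-k|\le2\delta k+6\},\qquad\phi=\sqrt{F_sf_J},\\
\alpha(x)=N^{-1}\big(\zeta(s,x/N)+\eps\big)H(s,x/N)\,1\big(|x/N-k|\le2\delta k+3\big).
\end{gather*}
The function $F_s$ depends only on the coordinates in $J$. By \eqref{Hreg} and the Lipschitz continuity of $\zeta$, every short bond $b=\{x,y\}$ satisfies $|h_x-h_y|\le C|b|\alpha_b$. Apart from the factor $\sigma^{-2}N^2p_b$, the two terms of $E_2$ that belong to $b$ add up to
\[
\frac{h_x-h_y}{1-h_x}V_b+O\big((h_x-h_y)^21_{G_b}\big).
\]
The long bonds contribute at most $CN^2|J|e^{-r_0\sqrt N}\le1/N$ to $E_2$. Hence \eqref{Q2} gives
\begin{equation}\label{E2bound}
|\E[F_sE_2]|\le CN^2\Big(\sqrt{\sD^J(\phi)\sQ}+\sQ\Big)+\frac1N .
\end{equation}

\emph{Step 3: the Dirichlet form.} Take $q=k$ in \eqref{M1}. By \eqref{G} with $a=1$, and by \eqref{Hbound},
\[
m_J(s)\le\bar m:=CNe^{-k/2+2\delta k},\qquad\max_{x\in J}H(s,x/N)\le\bar H:=C\sqrt k\,N^{-1}e^{k/2+2\delta k}.
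\]
Let $b=\{x,x+1\}\subset J$. The function $\sqrt{F_s}\le1$ varies by at most $C/N$ on each fiber of $b$, and the fiber is a single point if both sites are empty. So $\sD_b(\phi)\le C\sD_b(\sqrt{f_J})+CN^{-2}(\rho_s(x)+\rho_s(x+1))$. Thus
\begin{equation}\label{Dphi}
N^2\int\sD^J(\phi)\le Ck^2\bar m .
\end{equation}

\emph{Step 4: the collision term.} For $n<z\le2n$, the values of $\zeta$ at $x/N$ and $(x+z)/N$ differ by at most $C_2\eps$, for some $C_2\ge1$. If $\zeta(s,x/N)\ge2C_2\eps$, then $h_xh_{x+z}\ge c\zeta^4H^2\ge c\eps^2N^2\alpha(x)^2$. Otherwise $N\alpha(x)\le C\eps\bar H$. In both cases,
\[
N^2\alpha(x)^2\le C\eps^{-2}h_xh_{x+z}+C\eps^2\bar H^21(x\in J).
\]
Put $Y=\sum_xh_x\eta(x)$. Since $F_s\le e^{-Y}$,
\[
F_s\sum_x\sum_{n<z\le2n}h_xh_{x+z}\,\eta(x)\eta(x+z)\le Y^2e^{-Y}\le1 .
\]
So no estimate of correlations is needed here. By \eqref{Q1} and \eqref{Dphi},
\[
N^2\int\sQ\le\frac C{\eps^2n}+Ck^2\eps^2\bar H^2\bar m\le Ck^3N^{-1}e^{(3/10+6\delta)k}.
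\]
The right side is at most $Ck^3e^{-k/25}$, because $N^{-1}\le e^{-2k/5}$. Its product with the right side of \eqref{Dphi} is at most $Ck^5e^{(-1/5+8\delta)k}=Ck^5e^{-3k/25}$. So \eqref{E2bound} and Cauchy--Schwarz give $\int|\E[F_sE_2]|\le Ce^{-ck}$. Summing over $k\ge T$ and adding Step 1 proves the proposition. \qed

\subsection{Proof of Proposition \ref{hydro}}

We begin with a static lemma, which expresses the current through the density gradient.

For a finite interval $\Lambda$, let $\sF_\Lambda$ be the $\sigma$-field of the coordinates in $\Lambda$. Let $\sC_\Lambda$ be the space of $\sF_\Lambda$-measurable functions with zero $\nu$-mean given the number of particles in $\Lambda$, and let $\sC=\bigcup_\Lambda\sC_\Lambda$. Any two configurations on $\Lambda$ with the same number of particles are connected by jumps. So $\sC$ is spanned by the functions $\phi-\Pi_b\phi$ with $\phi$ local.

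We use the following spectral gap of Caputo \cite[Theorem 3.1]{Cap}. For any strictly positive $\pi$ on $\{0,\dots,K\}$ there is $C$ such that
\begin{equation}\label{gap}
\|g\|^2\le\frac C{|\Lambda|}\sum_{b\subset\Lambda}\|g-\Pi_bg\|^2,\qquad g\in\sC_\Lambda .
\end{equation}
The sum runs over all pairs of sites in $\Lambda$. The inequality holds in $L^2$ of $\pi^{\otimes\Lambda}$ conditioned on the number of particles, uniformly in $\Lambda$ and in that number. Hence it holds in $L^2(\nu_\rho)$.

Fix $0<\rho<K$. Until the end of the proof of Lemma \ref{liouville}, norms, conditional expectations and the forms $\sE_b$ refer to $\nu_\rho$. A \emph{response} at density $\rho$ is a shift-invariant linear functional $\sT$ on $\sC$ such that, for each bond $b$, there is $\omega_b\in L^2(\nu_\rho)$ with
\[
\sT(\phi-\Pi_b\phi)=\nu_\rho(\omega_b\phi)\qquad\text{for all local }\phi .
\]
Let $g_\Lambda\in\sC_\Lambda$ represent the restriction of $\sT$ to $\sC_\Lambda$. Then
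\begin{equation}\label{potential}
g_\Lambda-\Pi_bg_\Lambda=\nu_\rho(\omega_b\mid\sF_\Lambda),\qquad b\subset\Lambda .
\end{equation}
Letting $\Lambda\uparrow\Z$, we see that the norms $\|\omega_b\|$ satisfy the first inequality in \eqref{path}. In particular, $\|\omega_b\|\le2|b|\,\|\omega_{\{0,1\}}\|$. So $\sT$ can be applied term by term to $\sL f$ for local $f$, and to the current
\[
\cur=\sum_{z>0}zp(z)(c_{0,z}-c_{z,0}).
\]
We call $\sT$ \emph{harmonic} if $\sT(\sL f)=0$ for all local $f$.

\begin{lemma}\label{liouville}
Every harmonic response at density $\rho$ satisfies
\[
\sT(\cur)=-\tfrac12\sigma^2D(\rho)\,\sT\big(\eta(1)-\eta(0)\big).
\]
Moreover, \eqref{Dbounds} holds.
\end{lemma}

\begin{proof}
In Steps 1 and 2 we assume that $\sT(\eta(1)-\eta(0))=0$, and we show that $\sT(\cur)=0$.

\emph{Step 1: $\|\omega_b\|=o(|b|)$.} For a permutation $\varsigma$ of finitely many coordinates, let $\Omega_\varsigma$ be the $L^2$ limit of $g_\Lambda\circ\varsigma-g_\Lambda$ as $\Lambda\uparrow\Z$. It exists for exchanges by \eqref{potential}, and hence for their compositions. For local $\phi$,
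\[
\Omega_{\varsigma'\circ\varsigma}=\Omega_{\varsigma'}\circ\varsigma+\Omega_\varsigma,\qquad\nu_\rho(\Omega_\varsigma\phi)=\sT(\phi\circ\varsigma^{-1}-\phi).
\]
The map $\varsigma_n=\Sigma_{\{n-1,n\}}\circ\dots\circ\Sigma_{\{0,1\}}$ carries the coordinate at $0$ to $n$. Put $\Omega=\Omega_{\varsigma_1}$ and $\vartheta=\tau_1\circ\varsigma_1$. Then $\vartheta^k=\tau_k\circ\varsigma_k$, so shift invariance gives $\Omega_{\varsigma_n}=\sum_{k=0}^{n-1}\Omega\circ\vartheta^k$. The map $\vartheta$ fixes $\eta(0)$ and acts on the other coordinates as a Bernoulli shift. By the mean ergodic theorem,
\[
\Omega_{\varsigma_n}/n\longrightarrow a(\eta(0)):=\nu_\rho(\Omega\mid\eta(0))\quad\text{in }L^2 .
\]

Follow $\varsigma_n$ by its translate that carries the coordinate at $-1$ to $n-1$, and call the composition $\varsigma$. Then $\Omega_\varsigma/n\to a(\eta(-1))+a(\eta(0))$. Let $\psi$ be a function of $(\eta(-1),\eta(0))$ with $\Pi_{\{-1,0\}}\psi=0$. We have $\nu_\rho(\Omega_\varsigma\psi)=\sT(\psi\circ\tau_n-\psi)=0$. So $a(i)+a(j)$ depends only on $i+j$, which means that $a$ is affine.

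Moreover, $a(\eta(0))$ has mean zero, and its inner product with $\eta(0)$ is $\sT(\eta(1)-\eta(0))=0$. Thus $a=0$. By \eqref{swap}, $\|\omega_{\{-1,n\}}\|\le\|\omega_{\{-1,0\}}\|+\|\Omega_{\varsigma_n}\|=o(n)$.

\emph{Step 2: the energy vanishes.} Let $\Lambda=[1,n]$, $g=g_{[1,2n]}$ and $f_n=\nu_\rho(g\mid\sF_\Lambda)$. By \eqref{gap} and Step 1, $\|g\|^2=o(n^3)$. Let $E_x$ integrate out the coordinate $x$. We claim that
\begin{equation}\label{glauber}
\max_{x\in\Lambda}\|f_n-E_xf_n\|=o(n).
\end{equation}
Let $\phi$ be $\sF_\Lambda$-measurable, with $E_x\phi=0$ and $\|\phi\|=1$. For $n<y\le2n$,
\[
\nu_\rho(\phi f_n)=\nu_\rho\big(\phi\,(g-g\circ\Sigma_{\{x,y\}})\big)+\nu_\rho\big((\phi\circ\Sigma_{\{x,y\}})\,g\big).
\]
The first term is at most $2\|\omega_{\{x,y\}}\|$, which is $o(n)$ uniformly in $x,y$. The $n$ functions $\phi\circ\Sigma_{\{x,y\}}$ are orthonormal, so the average of the second term over $y$ is at most $\|g\|/\sqrt n=o(n)$. This proves \eqref{glauber}.

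Harmonicity gives $\sum_bp_b\sE_b(\omega_b,f_n)=0$. At most $2z$ bonds of length $z$ have exactly one endpoint in $\Lambda$. By \eqref{glauber}, all such bonds together contribute $o(n)$. A bond $b\subset\Lambda$ contributes $p_b\sE_b(\omega_b,\nu_\rho(\omega_b\mid\sF_\Lambda))$, by \eqref{potential}. Divide by $n$, and use martingale convergence and dominated convergence. This yields
\[
\sum_{z>0}p(z)\,\sE_{\{0,z\}}(\omega_{\{0,z\}},\omega_{\{0,z\}})=0 .
\]
So $\omega_b=0$ whenever $p_b>0$, and $\sT(\cur)=0$.

\emph{Step 3: a harmonic response with nonzero gradient.} For local $f$, define
\[
\sT^f(\psi)=\sum_x\nu_\rho\big(\psi\,(x\eta(x)+f\circ\tau_x)\big),\qquad\psi\in\sC .
\]
Only finitely many terms are nonzero. This is a response, with $\omega^f_b=\sum_x(1-\Pi_b)(x\eta(x)+f\circ\tau_x)$. It satisfies $\sT^f(\eta(z)-\eta(0))=z\chi(\rho)$.

Put $[\omega,\omega']=\sum_{z>0}p(z)\sE_{\{0,z\}}(\omega_{\{0,z\}},\omega'_{\{0,z\}})$. Definition \eqref{Ddef} says that $\inf_f[\omega^f,\omega^f]=\frac12\sigma^2\chi D$. By the parallelogram law, a minimizing sequence is Cauchy for $[\cdot,\cdot]$. By \eqref{equiv} and \eqref{path}, $\omega^f_b$ is then Cauchy for every bond $b$. So $\sT^f$ converges along the sequence to a response $\sT^*$, and $[\omega^*,\omega^f-\omega^0]=0$ for all local $f$. By shift invariance, this orthogonality says that $\sT^*$ is harmonic. Also
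\[
\sT^*(\cur)=-[\omega^*,\omega^0]=-[\omega^*,\omega^*]=-\tfrac12\sigma^2\chi D,\qquad\sT^*(\eta(1)-\eta(0))=\chi .
\]
Subtract a multiple of $\sT^*$ from a general harmonic response and apply Steps 1 and 2. This proves the identity in the lemma.

\emph{Step 4: bounds on $D$.} Since $\omega^0_{\{0,z\}}=z(\eta(z)-\eta(0))/2$, we have $[\omega^0,\omega^0]\le C\chi$. So $D\le C$. For a fixed $z>0$ with $p(z)>0$,
\[
z\chi=\sT^*(\eta(z)-\eta(0))\le\sqrt{2\chi}\,\|\omega^*_{\{0,z\}}\| .
\]
So $[\omega^*,\omega^*]\ge c\chi$, and $D\ge c$.

Finally, $\cur=\sum_{z>0}zp(z)(\eta(0)-\eta(z)+V_{\{0,z\}})$. For $\rho\le\frac12$ we have $\chi\ge\rho/2$ and $\|V_b\|^2\le C\nu_\rho(G_b)\le C|b|^2\rho^2$. Hence
\[
\tfrac12\sigma^2\chi\,|D-1|=\Big|\sum_{z>0}zp(z)\,\nu_\rho\big(\omega^*_{\{0,z\}}V_{\{0,z\}}\big)\Big|\le C\rho\sqrt\chi .
\]
This completes the proof of \eqref{Dbounds}.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{hydro}]
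A \emph{cylinder function} on $\sK$ is a polynomial $\Psi$ in finitely many variables $\il\varphi_i,u\ir$ with $\varphi_i\in C_c^\infty(\R)$. We write $\partial_i\Psi$ for its partial derivatives.

Fix $T,B\ge1$, on which constants may now depend. In Steps 1--4, all test functions are supported in $(-B,B)$. Put $J=[-(B+3)N,(B+3)N]$ and $\sD(s)=\sD^J(\sqrt{f_J})$. By \eqref{M2}, \eqref{path} and Cauchy--Schwarz,
\begin{equation}\label{H0}
\int_0^TN\sD(s)\,ds\le C,\qquad\sum_{b\subset J}p_b|b|^2\,\sD_b(\sqrt{f_J})^{1/2}\le C\sqrt{N\sD(s)}.
\end{equation}
A jump across $b$ changes $\Psi(u^N)$ by $O(|b|N^{-2})$. It causes no change unless $b$ has an endpoint in $[-BN-1,BN]$. Bonds with $|b|>N$ contribute an amount exponentially small in $N$ to the sums below, and we omit them.

\emph{Step 1: compactness.} A jump from $x$ to $x+z$ changes $\il\varphi,u^N\ir$ by $\frac zN\int_{x/N}^{(x+1)/N}\varphi'+O(z^2N^{-3})$. Let $b=\{x,x+z\}$. Replacing $\partial_i\Psi$ by its $\Pi_b$-average and using \eqref{basic}, we get
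\[
\big|\E[\partial_i\Psi\,(c_{x,x+z}-c_{x+z,x})]\big|\le C\sD_b(\sqrt{f_J})^{1/2}+CzN^{-2}.
\]
Taylor's formula and \eqref{H0} now give
\begin{equation}\label{evolution}
\frac d{ds}\E\Psi(u^N_s)=\frac N{\sigma^2}\sum_i\int\varphi_i'(y)\,\E\big[\partial_i\Psi(u^N_s)\,\cur(\tau_{\lfloor Ny\rfloor}\xi_s)\big]dy+O\Big(\frac{1+\sqrt{N\sD(s)}}N\Big).
\end{equation}
By the same bounds, the right side is $O(1+\sqrt{N\sD(s)})$, which is bounded in $L^2[0,T]$. So the functions $s\mapsto\E\Psi(u^N_s)$ are equicontinuous. Since $T$ and $B$ are arbitrary, every sequence $N\to\infty$ has a subsequence along which the law of $u^N_s$ converges, for each $s\ge0$, to a law $\mathsf P_s$ depending continuously on $s$. We will show that
\begin{equation}\label{stat}
\mathsf P_T(\Psi)=\Psi(u_0)+\frac12\sum_i\int_0^T\mathsf P_s\big(\partial_i\Psi(u)\,\il\varphi_i'',\Phi(u)\ir\big)\,ds .
\end{equation}

\emph{Step 2: local equilibrium.} Define a measure on $[0,T]\times[-B,B]\times\sK\times\sX$ by
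\[
\M_N(\Xi)=\int_0^T\!\!\int_{-B}^B\E\,\Xi\big(s,y,u^N_s,\tau_{\lfloor Ny\rfloor}\xi_s\big)\,dy\,ds .
\]
Along a further subsequence, $\M_N$ converges weakly to a measure $\M$. The marginal of $(s,y,u)$ under $\M$ is $ds\,dy\,\mathsf P_s(du)$. Put $\bz=(s,y,u|_{(-B,B)})$. The letter $\Theta$ denotes products $a(s)\varphi(y)\Psi(u)$ with $a\in C^1[0,T]$ and $\varphi\in C_c^\infty(-B,B)$. Their span is dense in the space of square integrable functions of $\bz$.

Let $b\subset[-2N,2N]$, and let $\Xi=\sum_i\Theta_i\psi_i$ be a finite sum in which each $\psi_i$ depends only on $[-2N,2N]$ and satisfies $\Pi_b\psi_i=0$. Replace each $\Theta_i$ by its average on the fibers of $b+\lfloor Ny\rfloor$, at a cost $O(|b|N^{-2})$. Then apply \eqref{basic}, Cauchy--Schwarz, \eqref{path} and \eqref{H0}. The result is
\begin{equation}\label{H1}
N|\M_N(\Xi)|\le C|b|\,\M_N\big(\Pi_b(\Xi^2)\big)^{1/2}+C'|b|/N .
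\end{equation}
Here $\Pi_b$ acts on the last variable, $C$ does not depend on $\Xi$, and $C'$ depends only on the $\Theta_i$ and the $\|\psi_i\|_\infty$.

In particular, the conditional law of $\eta$ given $\bz$ under $\M$ annihilates $\sC$. So it is exchangeable, and by de Finetti's theorem it is a mixture of laws $\tilde\pi^{\otimes\Z}$. Test it with $\psi(\eta(0),\eta(1))\psi(\eta(2),\eta(3))$, where $\Pi_{\{0,1\}}\psi=0$. This shows that $\tilde\pi^{\otimes2}(\psi)=0$ almost surely. So $\tilde\pi(i)\tilde\pi(j)/(\pi(i)\pi(j))$ depends only on $i+j$, which forces $\tilde\pi^{\otimes\Z}=\nu_\varrho$ for some random $\varrho\in[0,K]$.

Passing to the limit in $\M_N(\Theta\,\eta(0))=\int_0^Ta(s)\,\E[\Psi(u^N_s)\il\varphi,u^N_s\ir]\,ds$ shows that the conditional mean of $\varrho$ given $\bz$ is $u(y)$. Next, apply \eqref{H1} with $b=\{1,z\}$ and $\Xi=\varphi(y)\eta(0)(\eta(1)-\eta(z))$, and average over $2\le z\le\eps N$. In the limit,
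\[
\Big|\M\Big(\varphi(y)\,\varrho\,\Big(\varrho-\frac1\eps\int_y^{y+\eps}u\Big)\Big)\Big|\le C\|\varphi\|_\infty\,\eps .
\]
Letting $\eps\to0$ gives $\M(\varphi\varrho^2)=\M(\varphi\varrho\,u(y))=\M(\varphi\,u(y)^2)$. So $\varrho=u(y)$. That is, the conditional law of $\eta$ given $\bz$ is $\nu_{u(y)}$.

\emph{Step 3: the term of order $1/N$ is a harmonic response.} Let $\Lim$ be a Banach limit along the subsequence. By \eqref{H1} and the Riesz representation theorem, for each $\psi\in\sC$ there is a square integrable function $\bz\mapsto\sT_\bz(\psi)$ such that
\[
\Lim N\M_N(\Theta\psi)=\M\big(\Theta\,\sT_\bz(\psi)\big)\qquad\text{for all }\Theta .
\]
Since $\sC$ has a countable basis, we may take $\sT_\bz$ to be linear.

By \eqref{H1} and Step 2, the functional
\[
\sum_i\Theta_i\phi_i\longmapsto\Lim N\M_N\Big(\sum_i\Theta_i(\phi_i-\Pi_b\phi_i)\Big),\qquad\phi_i\text{ local},
\]
has norm at most $C|b|$ on $L^2(\M)$. So it is represented by some $\omega_b\in L^2(\M)$. For almost every $\bz$, we then have $\sT_\bz(\phi-\Pi_b\phi)=\nu_{u(y)}(\omega_b(\bz,\cdot)\phi)$ for all local $\phi$. If $u(y)\in\{0,K\}$, this implies $\sT_\bz=0$, because a function with $\Pi_b\psi=0$ vanishes at the empty and the full configuration.

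For any local $\psi$, a change of variable in $y$ gives
\begin{equation}\label{byparts}
N\M_N\big(\Theta\,(\psi\circ\tau_1-\psi)\big)\longrightarrow-\M(\partial_y\Theta\,\psi).
\end{equation}
The right side vanishes for $\psi\in\sC$. So $\sT_\bz$ is shift invariant for almost every $\bz$.

To prove harmonicity, let $f$ be local, $x=\lfloor Ny\rfloor$ and $f_x=f\circ\tau_x$. Write
\[
\sL(\Psi f_x)-\Psi\sL f_x=\sum_bp_b\psi_b,\qquad\psi_b=\sL_b(\Psi f_x)-\Psi\sL_bf_x=O(|b|N^{-2}).
\]
The bonds with an endpoint in the support of $f_x$ contribute $O(N^{-2})$ in total. For the other bonds, $\psi_b=f_x\sL_b\Psi$, so $\Pi_b\psi_b=0$. By \eqref{basic} and \eqref{H0}, their expectations add up to $O(N^{-2}\sqrt{N\sD(s)})$. Also
\[
\int_0^Ta(s)\,\E\sL(\Psi f_x)\,ds=\frac{\sigma^2}{N^2}\int_0^Ta(s)\,\frac d{ds}\E[\Psi f_x]\,ds=O(N^{-2}).
\]
Thus $N\M_N(\Theta\,\sL f)\to0$. By \eqref{H1}, the series over bonds that define $N\M_N(\Theta\,\sL f)$ and $N\M_N(\Theta\,\cur)$ converge uniformly in $N$. So $\sT_\bz(\sL f)=0$ for almost every $\bz$.

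\emph{Step 4: the limit equation.} Take $\psi=\eta(0)$ in \eqref{byparts}. For almost every $(s,u)$, this shows that $u\in H^1(-B,B)$ and $u'(y)=\sT_\bz(\eta(1)-\eta(0))$. By Lemma \ref{liouville} and the chain rule for Lipschitz functions,
\[
\sT_\bz(\cur)=-\tfrac12\sigma^2D(u(y))\,u'(y)=-\tfrac12\sigma^2\,(\Phi(u))'(y).
\]
Integrate \eqref{evolution} over $[0,T]$, apply $\Lim$, and integrate by parts in $y$. This proves \eqref{stat}, for all $T$ and all cylinder functions.

\emph{Step 5: uniqueness.} Let $(\mathsf P_s)$ and $(\tilde{\mathsf P}_s)$ both satisfy \eqref{stat}. Let $E_s$ denote expectation when $(u,\tilde u)$ has law $\mathsf P_s\otimes\tilde{\mathsf P}_s$. Put $d=u-\tilde u$ and $g=\Phi(u)-\Phi(\tilde u)$, so that $dg\ge cg^2$. Applying \eqref{stat} to $\il\varphi,u\ir$ and to its square gives
\begin{equation}\label{quadratic}
E_T\il\varphi,d\ir^2=\int_0^TE_s\big[\il\varphi,d\ir\il\varphi'',g\ir\big]\,ds .
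\end{equation}
Since $d$ and $g$ are bounded, this extends to $\varphi\in W^{2,1}(\R)$.

Let $d_\eps,g_\eps$ be mollifications of $d,g$, and set
\[
Z_\eps(y)=\int_0^\infty e^{-r}d_\eps(y+r)\,dr,\qquad Y_\eps(y)=\int_0^\infty e^{-r}g_\eps(y+r)\,dr .
\]
Define $Z,Y$ in the same way from $d,g$. Then $Z_\eps'=Z_\eps-d_\eps$ and $Y_\eps''=Y_\eps-g_\eps-g_\eps'$. With $w(y)=e^{-|y|}$, integration by parts gives
\[
\int wZ_\eps Y_\eps''=\int\big(wZ_\eps Y_\eps+w'Z_\eps g_\eps-wd_\eps g_\eps\big).
\]
For each $y$, apply \eqref{quadratic} to the function $\varphi$ for which $\il\varphi,d\ir=Z_\eps(y)$. Integrate against $w$ and let $\eps\to0$. Write $\|\cdot\|_w$ for the norm of $L^2(w\,dy)$. Minkowski's inequality gives $\|Y\|_w\le2\|g\|_w$, so
\[
E_T\|Z\|_w^2\le\int_0^TE_s\big[3\|Z\|_w\|g\|_w-c\|g\|_w^2\big]\,ds\le C\int_0^TE_s\|Z\|_w^2\,ds .
\]
By Gronwall's inequality, $Z=0$ almost surely, and hence $u=\tilde u$. Since $u$ and $\tilde u$ are independent, $\mathsf P_s=\tilde{\mathsf P}_s=\delta_{u(s)}$ for a deterministic $u(s)$.

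By \eqref{stat}, the path $u(\cdot)$ is a weak solution. Conversely, the point masses along any weak solution satisfy \eqref{stat}, so weak solutions are unique. All subsequential limits therefore coincide, which proves convergence in probability. Every $u_0\in\sK$ is a limit of profiles of configurations, so existence holds for every datum.
\end{proof}

\begin{remark}\label{comparison}
Weak solutions with ordered data are ordered. To see this, mollify the data, and approximate $\Phi$ uniformly by smooth functions $\Phi_n$ with $c\le\Phi_n'\le C$. The resulting uniformly parabolic Cauchy problems have bounded classical solutions $u_n$ \cite[Chapter V, \S8]{LSU}. By the maximum principle, these take values in $[0,K]$ and are ordered like their data. Repeat Step 5 with $d=u-u_n$ and $g=\Phi(u)-\Phi_n(u_n)$. Now $dg\ge cg^2-C\|\Phi-\Phi_n\|_\infty$, and the initial value of $\|Z\|_w$ tends to zero. Hence $u_n(s)\to u(s)$ in $\sK$, and the order passes to the limit.
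\end{remark}

\end{document}
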